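\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal modulus of stability for the interaction energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the gain of interaction energy under symmetric decreasing rearrangement from below by an explicit function of the $L^1$ asymmetry. The bound holds for every radial potential with negative radial derivative, with no restriction on the height or the support of the density. For $n\geq2$ and a class of potentials containing all power laws, it is optimal up to constants in every class of equimeasurable densities and at every level of asymmetry. As consequences, we remove the non-flatness assumption from a theorem of Yan and Yao, and for power laws we extend their theorem to all exponents and to unbounded supports, with the optimal dependence on every parameter. For the logarithmic energy we obtain a sharp cubic estimate whose constant depends only on the dimension.
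\end{abstract}
\maketitle

\section{Introduction}

Let $W(x)=w(|x|)$ be a radially decreasing potential on $\R^n$. The interaction energy of a density $\rho\in L^1_+(\R^n)$ is
\[
\E_W[\rho]:=\int_{\R^n}\int_{\R^n}\rho(x)\rho(y)W(x-y)\,dxdy.
\]
Write $\rho^*$ for the symmetric decreasing rearrangement of $\rho$. All densities in this paper are nonzero and have \emph{finite energy}, meaning that $\E_W[\rho^*]$ converges absolutely. By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL},
\begin{equation}\label{riesz}
\D_W[\rho]:=\E_W[\rho^*]-\E_W[\rho]\in[0,\infty].
\end{equation}
The question we study is how small this deficit can be, given $\rho^*$ and given the asymmetry
\[
\delta(\rho):=\inf_{a\in\R^n}\frac{\|\rho(\cdot+a)-\rho^*\|_1}{2\|\rho\|_1}.
\]
The main examples are the power laws $W_k(x):=-|x|^k/k$ with $k>-n$, where $W_0(x):=-\log|x|$.

We first recall what is known for characteristic functions. Here the sharp estimate is
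\[
\D_{W_k}[1_E]\geq c(n,k)|E|^{2+\frac kn}\delta(1_E)^2.
\]
It is due to Burchard and Chambers \cite{BC} for the Coulomb energy in $\R^3$, to Fusco and Pratelli \cite{FP} and Burchard and Chambers \cite{BC2} for $1-n<k<0$, and to Frank and Lieb \cite{FL,FL2} for all $k>-n$. The last result builds on Christ's stability theorem \cite{Ch} for three sets of comparable volumes. An estimate for two different sets, with a non-sharp exponent, was proved by Carlen and Maggi \cite{CM}.

General densities were treated by Yan and Yao \cite{YY}, whose paper is the starting point of the present one. For bounded $\rho$ define the length
\[
\ell:=\Big(\frac{\|\rho\|_1}{\omega_n\|\rho\|_\infty}\Big)^{1/n},
\]
where $\omega_n$ is the volume of the unit ball. Suppose that $w'<0$, that $w'(s)\leq-cs$ near the origin (their assumption \textbf{(W3)}), and that $\supp\rho^*\subset B(0,R_*)$. Then for $n\geq2$ they prove $\D_W[\rho]\geq c(n,W,R_*)\|\rho\|_1^2\ell^2\delta(\rho)^2$; see \cite[Theorem 1.1]{YY}. For power laws their estimate reads
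\begin{equation}\label{yy}
\D_{W_k}[\rho]\geq c\,\|\rho\|_1^2\,\ell^k\Big(\frac{\ell}{R_*}\Big)^{2-k}\delta(\rho)^2,\qquad -n<k\leq2.
\end{equation}
For $n=1$ they obtain the same bounds with the sharp power $\delta(\rho)^3$. Estimates of this type have since been used for planar vortices \cite{CJY,CW}, and Meyer \cite{Me} proved a further stability estimate for the planar logarithmic energy in that context. Acampora, Lamboley and Mazari-Fouquer \cite{ALM} recently obtained an analogue for Talenti's inequality, with a constant depending on the mass, the height and the volume of the domain.

To our knowledge, the following questions have remained open for general densities. Is there a quadratic estimate for potentials that are flat at the origin, such as $W_k$ with $k>2$? What holds when $\rho^*$ is unbounded, or has unbounded support? Is the constant in \eqref{yy} of the right order when $\ell\ll R_*$? We answer them by determining, up to constants, the least deficit for each prescribed $\rho^*$ and each level of asymmetry.

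\subsection{Our results}
We keep the first two assumptions of \cite{YY}:

\noindent\textbf{(W1)} $W(x)=w(|x|)$ belongs to $C^1(\R^n\setminus\{0\})\cap L^1_{loc}(\R^n)$.

\noindent\textbf{(W2)} $w'<0$ on $(0,\infty)$.

\noindent We never use \textbf{(W3)}. To prove optimality, and only for that purpose, we assume:

\noindent\textbf{(W4)} $w\in C^2(0,\infty)$, and there is $\Lambda>0$ such that for all $R>0$,
\[
R|w''(R)|\leq\Lambda|w'(R)|,\qquad \int_0^R|w'(s)|s^n\,ds\leq\Lambda|w'(R)|R^{n+1}.
\]
Every $W_k$ with $k>-n$ satisfies these three assumptions. The strength of $W$ at scale $R$ is measured by
\[
\kappa(R):=\min_{\eta R\leq s\leq4R}\frac{|w'(s)|}{s},
\]
where $\eta=\eta(n)\in(0,\frac14]$ is fixed in Proposition~\ref{prop_pair}. For $W_k$ we have $\kappa(R)=c(n,k)R^{k-2}$.

By a \emph{profile} we mean a probability density $f=f^*$ of finite energy. For $t\in(0,1)$ define a height $h(t)$, a radius $r(t)$ and a weight $\Omega(t)$ by
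\[
\int(f-h(t))_+\,dx=t,\qquad \{f>h(t)\}=B(0,r(t)),\qquad \Omega(t):=\int_0^1\kappa\big(\max\{r(s),r(t)\}\big)\,ds.
\]
For $j\geq1$ and a measurable set $S\subset(0,1)$, put
\[
\Omega_j:=\int_{2^{-j-1}}^{2^{-j}}\Omega(t)\,dt,\qquad
P_j(S):=\min\Big\{\int_{S\cap(0,2^{-j})}\frac{dt}{r(t)},\ \int_{S\cap(2^{-j},1)}\frac{dt}{r(t)}\Big\}.
\]
Finally, let $\Phi_f(0):=0$, and for $0<\delta<1$ let
\begin{equation}\label{def_J}
\Phi_f(\delta):=\frac{\delta^2}{\inf\{J(S):|S|\geq1-\delta\}},\quad\text{where}\quad
J(S):=\int_S\frac{dt}{r(t)^2\Omega(t)}+\sum_{j\geq1}\frac{P_j(S)^2}{\Omega_j}.
\end{equation}
Our main result is that $\Phi_f$ is the modulus of stability. The normalization of the mass is no restriction, since $\D_W$ is homogeneous of degree two.

\begin{theorem}\label{thm1}
Assume \textbf{\textup{(W1)}}--\textbf{\textup{(W2)}}, and let $f$ be any profile.
\begin{enumerate}
\item[(a)] For $n\geq1$, every $\rho$ with $\rho^*=f$ satisfies
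\[
\D_W[\rho]\geq c(n)\,\Phi_f\big(\delta(\rho)/16\big).
\]
\item[(b)] If $n\geq2$ and \textbf{\textup{(W4)}} holds, then for every $\delta\in(0,1)$ there is $\rho$ with $\rho^*=f$ such that
\[
\delta(\rho)\geq c(n,\Lambda)\,\delta\qquad\text{and}\qquad \D_W[\rho]\leq C(n,\Lambda)\,\Phi_f(\delta).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.} 1. The constants do not depend on $f$. In the setting of (b) it follows (Remark~\ref{rmk_best}) that the best constant in the quadratic estimate is
\begin{equation}\label{best}
\inf\Big\{\frac{\D_W[\rho]}{\delta(\rho)^2}:\ \rho^*=f,\ \delta(\rho)>0\Big\}\stackrel{n,\Lambda}{\sim}\frac1{J((0,1))}.
\end{equation}
In particular, quadratic stability holds in the class of $f$ if and only if $J((0,1))<\infty$.

2. The integral in $J$ accounts for changes in the shape of the level sets. The $j$-th term of the sum accounts for sliding the top part of $f$, of mass $2^{-j}$, against the rest.

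3. We do not claim that (a) is optimal for $n=1$, or for potentials that violate \textbf{(W4)}.

\medskip
The remaining results come from estimating $J$. The first is the theorem of Yan and Yao without \textbf{(W3)}.

\begin{theorem}\label{thm2}
Assume \textbf{\textup{(W1)}}--\textbf{\textup{(W2)}}. Let $\rho$ be a bounded density such that $\rho^*$ vanishes outside $B(0,R_*)$, where $R_*\leq\infty$. Put $\kappa_*:=\inf\{|w'(s)|/s:\eta\ell/2<s<4R_*\}$. Then for $n\geq2$,
\[
\D_W[\rho]\geq c(n)\,\kappa_*\,\|\rho\|_1^2\,\ell^2\,\delta(\rho)^2.
\]
For $n=1$ the same holds with $\delta(\rho)^3$.
\end{theorem}

Note that $\kappa_*>0$ whenever $R_*<\infty$. Remark~\ref{rmk_W2} shows that \textbf{(W2)} cannot be weakened to strict monotonicity of $w$.

For power laws we obtain the whole range of exponents, with the optimal constant and without compact support.

\begin{theorem}\label{thm3}
Let $n\geq2$ and $k>-n$. Let $\rho$ be a bounded density, and let $R$ be any number such that
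\begin{equation}\label{def_R}
\int|x|^{|k|}\rho^*\,dx\leq R^{|k|}\|\rho\|_1\quad\text{if }k<0,\qquad
\int_{B(0,R)}\rho^*\,dx\geq\frac12\|\rho\|_1\quad\text{if }k\geq0.
\end{equation}
Then
\begin{equation}\label{eq_thm3}
\D_{W_k}[\rho]\geq c(n,k)\|\rho\|_1^2\,\ell^k\Big(\frac\ell R\Big)^\gamma\delta(\rho)^2,\qquad
\gamma:=\begin{cases}\frac n{n-1}-k,&-n<k\leq1,\\[2pt] \frac{k(2-k)}{n+k-2},&1\leq k\leq2,\\[2pt] 0,&k\geq2.\end{cases}
\end{equation}
Conversely, for all prescribed values of $\|\rho\|_1$, $\ell$ and $R\geq\ell$, there is such a $\rho$, with $\delta(\rho)>0$ and $\rho^*=0$ outside $B(0,R)$, for which the reverse inequality holds with a constant $C(n,k)$.
\end{theorem}

\noindent\textbf{Remarks.} 1. One may always take $R=R_*$. For $n\geq3$ and every $k<2$ we have $\gamma<2-k$, so \eqref{eq_thm3} improves \eqref{yy} even for compact supports. For the Coulomb energy in $\R^3$, the exponent drops from $3$ to $5/2$. The sharpness discussion in \cite{YY} concerns characteristic functions, for which $\ell=R_*$ and the two bounds agree.

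2. For $k<0$ the moment in \eqref{def_R} is the right one. If it is infinite, no quadratic estimate holds in the class of $\rho^*$; see Remark~\ref{rmk_best}.

\medskip
For $k\geq2$ the radius $R$ does not appear in \eqref{eq_thm3}. For $0\leq k<2$ it can be removed at the price of a larger exponent.

\begin{theorem}\label{thm4}
Let $n\geq1$, $0\leq k<2$ and $p:=2+\frac kn+(1-k)_+$. Every bounded density satisfies
\[
\D_{W_k}[\rho]\geq c(n,k)\|\rho\|_1^2\,\ell^k\,\delta(\rho)^p,
\]
and for $n\geq2$ the exponent $p$ cannot be lowered. For $k=0$ boundedness is not needed: every density satisfies $\D_{W_0}[\rho]\geq c(n)\|\rho\|_1^2\,\delta(\rho)^3$.
\end{theorem}

\subsection{Strategy of proof}
The deficit is an integral of deficits of pairs of level sets. We first prove a quadratic estimate for a pair of sets which is uniform in the ratio of their volumes (Proposition~\ref{prop_pair}). From \cite{YY} we take the idea of comparing $W$ with a truncated quadratic potential. We add two ingredients. A projection onto a ball handles the truncation. An \emph{upper} bound on deficits then shows that the part of the quadratic potential near the origin can be discarded, and this removes \textbf{(W3)}.

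The estimate for pairs says that each level set is close to a ball, and that the centers are close to each other on average. We find one center for all levels by chaining medians over dyadic ranges of mass. This produces the two terms of $J$.

For optimality, we replace the level sets of $f$ by nested ellipsoids. If shearing them does not create the required asymmetry at the allowed cost, we show that translating them does.

\subsection{Organization of the paper}
Section~\ref{sec2} contains the reduction to pairs of sets and the estimate for pairs. Parts (a) and (b) of Theorem~\ref{thm1} are proved in Sections~\ref{sec3} and~\ref{sec4}. In Section~\ref{sec5} we deduce Theorems~\ref{thm2}--\ref{thm4}.

\subsection{Notations}
We write $B_r:=B(0,r)$ and $x_\pm:=\max\{\pm x,0\}$. The \emph{radius} of a set $E$ with $0<|E|<\infty$ is the number $r$ with $E^*=B_r$. We put
\[
\alpha(E,a):=\frac{|E\Delta B(a,r)|}{2|E|}\in[0,1].
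\]
Comparing two balls gives
\begin{equation}\label{alpha_lip}
r\,|\alpha(E,a)-\alpha(E,b)|\leq C(n)\min\{|a-b|,r\}.
\end{equation}
The \emph{median} of an $\R^n$-valued function on a set of finite positive measure is the vector formed by the smallest medians of its components. We write $z_E$ for the median of the identity map on $E$. For $j\geq0$ let $t_j:=2^{-j}$ and $I_j:=(t_{j+1},t_j)$.

The constants $c,C>0$, and those implicit in $\sim$, depend only on $n$ in Sections~\ref{sec2} and~\ref{sec3}. They may also depend on $\Lambda$ in Section~\ref{sec4}, and on $k$ when $W=W_k$.

\section{Reducing to pairs of level sets}\label{sec2}

Let $V(x)=v(|x|)$, with $v$ nonincreasing and locally Lipschitz on $(0,\infty)$. For $g_1,g_2\in L^1_+(\R^n)$ put
\begin{equation}\label{def_D}
\D_V(g_1,g_2):=\int_0^\infty|v'(\tau)|\Big(\iint_{|x-y|<\tau}\big(g_1^*(x)g_2^*(y)-g_1(x)g_2(y)\big)\,dxdy\Big)d\tau.
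\end{equation}
Riesz's inequality says that the inner integral is nonnegative. Hence $\D_V$ is additive and monotone as a function of $|v'|$. We have
\[
V(x)-v(1)=\int_0^1|v'(\tau)|1_{|x|<\tau}\,d\tau-\int_1^\infty|v'(\tau)|1_{|x|\geq\tau}\,d\tau.
\]
So \eqref{def_D} equals $\iint V(x-y)g_1^*(x)g_2^*(y)-\iint V(x-y)g_1(x)g_2(y)$ whenever the first of these integrals converges absolutely. In particular $\D_W(\rho,\rho)=\D_W[\rho]$. For sets we write $\D_V(E,F):=\D_V(1_E,1_F)$.

Let $f$ be a profile, let $\rho^*=f$, and put $E_t:=\{\rho>h(t)\}$. This set has radius $r(t)$, which is nondecreasing in $t$. The substitution $dt=-|E_t|\,dh$ in the layer-cake formula gives $\rho=\int_0^1|E_t|^{-1}1_{E_t}\,dt$, and likewise for $\rho^*$. By Fubini's theorem and the identity $\|g_1-g_2\|_1=\int_0^\infty|\{g_1>h\}\Delta\{g_2>h\}|\,dh$, we get
\begin{equation}\label{layers}
\D_W[\rho]=2\iint_{0<s<t<1}\frac{\D_W(E_s,E_t)}{|E_s||E_t|}\,dsdt,\qquad
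\delta(\rho)=\inf_a\int_0^1\alpha(E_t,a)\,dt.
\end{equation}
Write $\kappa_t:=\kappa(r(t))$ and $A(t):=\int_t^1\kappa_s\,ds$. Then
\begin{equation}\label{Omega_A}
\Omega(t)=t\kappa_t+A(t),\qquad t_{j+1}A(t_{j+1})\leq\Omega_j\leq3t_{j+1}A(t_{j+1}).
\end{equation}
These quantities are finite. Indeed, $\frac3{32}R^2\kappa(R)\leq w(R/4)-w(R/2)$. Also $\int_0^1w_-(r(s)/2)\,ds\leq2(W_-*f)(x)$ for every $x$, because at least half of $B_r$ lies outside $B(x,r/2)$. The right side is finite for some $x$, since $f$ has finite energy. It follows that $0<\Phi_f<\infty$ on $(0,1)$; for positivity, take $S=(\frac\delta2,1-\frac\delta2)$ in \eqref{def_J}.

We now turn to a single pair of sets. Let $\psi(x):=\min\{|x|,2\}$. For a set $E$ of radius $r\leq1$, define the excess of its truncated second moment by
\[
M(E):=\frac1{|E|}\int(1_E-1_{E^*})\psi^2\,dx=\frac1{|E|}\int_{E\Delta E^*}|\psi^2-r^2|\,dx.
\]
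The bound for the first term in the next lemma is standard; compare \cite[Lemma 1]{BC}, \cite{Le} and \cite[Lemma 3.1]{YY}.

\begin{lemma}\label{lem_moment}
If $E$ has radius $r\leq1$, then
\[
r\,\alpha(E,0)+\frac1{|E|}\int_{E\Delta E^*}\psi\,dx+\min\{|z_E|,1\}\leq C\,M(E)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\alpha(E,0)$, so that $|B_r\setminus E|=\alpha|E|$. The shell $r(1-\frac\alpha{2n})<|x|<r$ has volume at most $\alpha|E|/2$, and on the rest of $B_r\setminus E$ we have $r^2-|x|^2\geq r^2\alpha/(2n)$. Thus $M(E)\geq r^2\alpha^2/(4n)$.

Since $\psi\leq r+|\psi^2-r^2|^{1/2}$, the second term is at most $2r\alpha+(2M(E))^{1/2}$.

For the third term, let $d$ be the largest absolute value of a coordinate of $z_E$. Half of $E$ lies in a half-space $H$ at distance $d$ from the origin. If $d\leq2r$, then $\alpha\geq\frac12-|B_r\cap H|/|B_r|\geq cd/r$, and the first bound applies. If $d>2r$, then $\psi^2-r^2\geq\frac34\min\{d,2\}^2$ on $H$, so $M(E)\geq\frac38\min\{d,2\}^2$.
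\end{proof}

\begin{proposition}\label{prop_pair}
There is $\eta=\eta(n)\in(0,\frac14]$ with the following property. If $W$ satisfies \textbf{\textup{(W1)}}--\textbf{\textup{(W2)}}, and $E,F$ have radii $r\leq R$, then
\[
\frac{\D_W(E,F)}{|E||F|}\geq c\,\kappa(R)\Big(r^2\alpha(E,z_E)^2+R^2\alpha(F,z_F)^2+\min\{|z_E-z_F|,R\}^2\Big).
\]
\end{proposition}

\begin{proof}
Dilating the sets and the potential, we may assume $R=1$.

\noindent\textbf{Step 1: the truncated quadratic potential.} Let $\Pi$ be the nearest-point projection onto $\overline{B_2}$. It is the gradient of the Lipschitz function $G(x):=\int_0^{|x|}\min\{s,2\}\,ds$. The function $a\mapsto\int_F(G(x-a)-G(x))\,dx$ is $C^1$, and it is asymptotic to $2|F||a|$ at infinity by dominated convergence. So it has a minimum point, which is the location estimator of Huber \cite{Hu}. Translating both sets, we may therefore assume $\int_F\Pi y\,dy=0$.

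Let $\phi(x):=-\frac12\min\{|x|,4\}^2$. Since $|\Pi x-\Pi y|\leq\min\{|x-y|,4\}$ and $|\Pi x|=\psi(x)$,
\[
-2\int_E\int_F\phi(x-y)\,dydx\geq\int_E\int_F|\Pi x-\Pi y|^2\,dydx=|F|\int_E\psi^2+|E|\int_F\psi^2.
\]
For the pair $E^*,F^*$ this is an equality. Hence
\begin{equation}\label{step1}
\D_\phi(E,F)\geq\tfrac12|E||F|\big(M(E)+M(F)\big).
\end{equation}

\noindent\textbf{Step 2: short distances.} Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $\eta\leq\frac14$ let $K(x):=\int_{|x|}^\infty s\,\zeta(s/\eta)\,ds$. This kernel is smooth and vanishes outside $B_{1/2}$, and
\[
\|K\|_\infty+\|\nabla K\|_\infty+\|D^2K\|_1\leq C\eta.
\]
With $g_E:=1_{E^*}-1_E$ and $g_F:=1_{F^*}-1_F$, we expand around the balls, as is done in \cite{Ch}:
\[
\D_K(E,F)=\int u_1g_E+\int u_2g_F-\int u_3g_E,\qquad u_1:=K*1_{F^*},\quad u_2:=K*1_{E^*},\quad u_3:=K*g_F.
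\]
The functions $u_1,u_2$ are radial and vanish outside $B_2$. Moreover, $|\nabla u_1(x)|\leq C\eta|x|$ and $|\nabla u_2|\leq C\eta|E|$. By Lemma~\ref{lem_moment}, $|u_3|+|\nabla u_3|\leq C\eta\|g_F\|_1\leq C\eta M(F)^{1/2}$. Therefore
\[
|u_1-u_1(re_1)|\leq C\eta|\psi^2-r^2|,\quad |u_2-u_2(e_1)|\leq C\eta|E||\psi^2-1|,\quad |u_3-u_3(0)|\leq C\eta M(F)^{1/2}\psi.
\]
Both $g_E$ and $g_F$ have integral zero, and $|F|=\omega_n$. Using Lemma~\ref{lem_moment} again for the third integral, we obtain
\[
\D_K(E,F)\leq C\eta|E||F|\big(M(E)+M(F)\big).
\]
We fix $\eta$ so that $C\eta\leq\frac14$ in this inequality.

\noindent\textbf{Step 3: comparison with $W$.} The radial derivative of $\phi-K$ is $-s(1-\zeta(s/\eta))1_{s<4}$. It is nonpositive, and its absolute value is at most $|w'(s)|/\kappa(1)$. By \eqref{def_D}, \eqref{step1} and Step 2,
\[
\D_W(E,F)\geq\kappa(1)\big(\D_\phi(E,F)-\D_K(E,F)\big)\geq\tfrac14\kappa(1)|E||F|\big(M(E)+M(F)\big).
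\]
Lemma~\ref{lem_moment}, \eqref{alpha_lip} and the triangle inequality complete the proof.
\end{proof}

\section{Stability for general densities}\label{sec3}

Fix $\rho$ with $\rho^*=f$ and $\D:=\D_W[\rho]<\infty$. Write $z(t):=z_{E_t}$, which is a measurable function of $t$. Write also $|x|_t:=\min\{|x|,r(t)\}$; this is subadditive in $x$ and nondecreasing in $t$. Inserting Proposition~\ref{prop_pair} into \eqref{layers} gives
\begin{equation}\label{basic}
\int_0^1\Omega\,r^2\alpha(E_t,z(t))^2\,dt+\sum_{j\geq0}Q_j\leq C\D,\qquad
Q_j:=\int_{I_j}\int_s^1\kappa_t\,|z(s)-z(t)|_t^2\,dtds.
\end{equation}
Our task is to replace $z(t)$ by a single point. We begin by making it constant on each $I_j$. Let $b_j$ be the median of $z$ on $I_{j+3}$, and for $j\geq1$ let $d_j:=|b_j-b_{j-1}|$.

\begin{lemma}\label{lem_chain}
We have
\begin{gather}
\sum_{j\geq0}\int_{I_j}\Omega\,r^2\alpha(E_t,b_j)^2\,dt\leq C\D,\label{chain1}\\
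\sum_{j\geq1}t_j\int_{t_{j+2}}^1\kappa_t\min\{d_j,r(t)\}^2\,dt\leq C\D.\label{chain2}
\end{gather}
\end{lemma}

\begin{proof}
For any $y\in\R^n$, at least half of the points $s\in I_{j+3}$ satisfy $|z(s)-y|\geq|b_j-y|/\sqrt n$. To see this, look at the largest coordinate of $b_j-y$. Taking $y=z(t)$ and integrating over $t>t_{j+3}$, we get
\begin{equation}\label{median}
t_j\int_{t_{j+3}}^1\kappa_t\,|z(t)-b_j|_t^2\,dt\leq CQ_{j+3}.
\end{equation}
Applying this for $j$ and $j-1$, and using the triangle inequality and \eqref{basic}, gives \eqref{chain2}.

For $s\in I_j$ we have
\[
A(s)|z(s)-b_j|_s^2\leq2\int_s^1\kappa_t\big(|z(s)-z(t)|_t^2+|z(t)-b_j|_t^2\big)\,dt.
\]
We integrate this over $I_j$. We then use \eqref{median} both for the last term and for the part $s\kappa_s$ of $\Omega(s)$. The result is
\[
\int_{I_j}\Omega(s)|z(s)-b_j|_s^2\,ds\leq2Q_j+CQ_{j+3}.
\]
Together with \eqref{alpha_lip} and \eqref{basic}, this proves \eqref{chain1}.
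\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm1}(a)}}]
Let $\delta:=\delta(\rho)>0$, and let $S\subset(0,1)$ satisfy $|S|\geq1-\delta/16$. We must show that
\begin{equation}\label{goal}
\delta^2\leq CJ(S)\D.
\end{equation}
Choose $N$ with $\delta/4<t_N\leq\delta/2$.

\noindent\textbf{Case 1.} $d_j>r(t_{j+1})$ for some $1\leq j<N$. Then $r(s)\leq\min\{d_j,r(t)\}$ whenever $s\in I_{j+1}$ and $t\geq s$. Hence, by \eqref{chain2},
\[
\int_{I_{j+1}}r^2\Omega\,ds=\int_{I_{j+1}}r(s)^2\Big(s\kappa_s+\int_s^1\kappa_t\,dt\Big)ds\leq t_j\int_{t_{j+2}}^1\kappa_t\min\{d_j,r(t)\}^2dt\leq C\D.
\]
Since $|I_{j+1}|\geq t_{N+1}>\delta/8$, we have $|S\cap I_{j+1}|\geq\delta/16$. The Cauchy--Schwarz inequality on $S\cap I_{j+1}$ now gives \eqref{goal}.

\noindent\textbf{Case 2.} $d_j\leq r(t_{j+1})$ for all $1\leq j<N$. Then \eqref{chain2} and \eqref{Omega_A} give
\begin{equation}\label{jumps}
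\sum_{j=1}^{N-1}\Omega_jd_j^2\leq C\D.
\end{equation}
For $0\leq j<N$ let $\nu_j:=\int_{S\cap I_j}dt/r$. Choose $0\leq i<N$ so that each of $\sum_{j<i}\nu_j$ and $\sum_{i<j<N}\nu_j$ is at most half of $\sum_{j<N}\nu_j$. By the triangle inequality,
\[
\sum_{j<N}\nu_j|b_j-b_i|\leq\sum_{l=1}^id_l\sum_{j<l}\nu_j+\sum_{l=i+1}^{N-1}d_l\sum_{l\leq j<N}\nu_j\leq\sum_{l=1}^{N-1}d_lP_l(S).
\]
The last step holds because, by the choice of $i$, the coefficient of $d_l$ is the smaller of $\sum_{j<l}\nu_j$ and $\sum_{l\leq j<N}\nu_j$.

The complement of $S\cap(t_N,1)$ in $(0,1)$ has measure less than $3\delta/4$. So \eqref{layers} and \eqref{alpha_lip} give
\[
\frac\delta4\leq\int_{S\cap(t_N,1)}\alpha(E_t,b_i)\,dt\leq\sum_{j<N}\int_{S\cap I_j}\alpha(E_t,b_j)\,dt+C\sum_{l=1}^{N-1}d_lP_l(S).
\]
By the Cauchy--Schwarz inequality, \eqref{chain1} and \eqref{jumps}, the right side is at most $C(J(S)\D)^{1/2}$. This proves \eqref{goal}.
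\end{proof}

\section{Optimality for every profile}\label{sec4}

In this section $n\geq2$ and \textbf{(W4)} holds. The first condition in \textbf{(W4)} implies that $\log\kappa$ is a $(\Lambda+1)$-Lipschitz function of $\log R$, and that $|w'(s)|/s\sim\kappa(R)$ when $s\sim R$.

Let $a,\sigma:[0,\infty)\to\R$ be $\frac16$-Lipschitz functions with $\sigma(0)=0$, and define
\[
u(x):=a(|x|)+\sigma(|x|)\frac{x_2}{|x|},\qquad \Psi_\theta(x):=x+\theta u(x)e_1\quad(|\theta|\leq1).
\]
Since $\Lip(u)\leq\Lip(a)+2\Lip(\sigma)\leq\frac12$, the map $\Psi_\theta$ is a bijection of $\R^n$ that changes distances by a factor in $[\frac12,\frac32]$. It is increasing on each line parallel to $e_1$, and it moves the two endpoints of a chord of $B_R$ on such a line by the same amount. Therefore
\begin{equation}\label{ellipsoid}
\Psi_\theta(B_R)=\big\{x+\theta\big(a(R)+\sigma(R)x_2/R\big)e_1:\ x\in B_R\big\},
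\end{equation}
which is an ellipsoid of volume $|B_R|$. Write $E(R):=\Psi_1(B_R)$. The density $\rho:=f\circ\Psi_1^{-1}$ satisfies $\rho^*=f$, and its level sets are $E_t=E(r(t))$. The next two lemmas estimate its asymmetry and its deficit.

\begin{lemma}\label{lem_asym}
We have
\[
\delta(\rho)\geq c\inf_{b\in\R}\int_0^1\min\Big\{1,\frac{|a(r(t))-b|+|\sigma(r(t))|}{r(t)}\Big\}\,dt.
\]
\end{lemma}

\begin{proof}
By \eqref{layers} and scaling, it suffices to show that $\alpha(E(1),y)\geq c\min\{1,|\xi|+|\sigma(1)|\}$, where $\xi:=a(1)e_1-y$. If $|\xi|\geq3$, then $E(1)-y$ and $B_1$ are disjoint. Otherwise both sets lie in $B_5$. Consider the integrals
\[
\int_{E(1)-y}x\,dx=\omega_n\xi,\qquad \int_{E(1)-y}x_1x_2\,dx=\omega_n\Big(\frac{\sigma(1)}{n+2}+\xi_1\xi_2\Big).
\]
The corresponding integrals over $B_1$ vanish, so both are bounded in absolute value by $C\alpha(E(1),y)$. The claim follows.
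\end{proof}

\begin{lemma}\label{lem_upper}
For $0<r\leq R$ we have $\D_W(E(r),E(R))\leq C\kappa(R)|B_r||B_R|\,\Gamma(r,R)^2$, where
\[
\Gamma(r,R):=|\sigma(r)|+|\sigma(R)|+\frac R{R-r}\big(|a(R)-a(r)|+|\sigma(R)-\sigma(r)|\big),
\]
and the last term is omitted if $r=R$.
\end{lemma}

\begin{proof}
Subtracting a constant from $W$, we may assume $w(3R)=0$. Let
\[
H(\theta):=\int_{\Psi_\theta(B_r)}\int_{\Psi_\theta(B_R)}W(x-y)\,dydx.
\]
The deficit equals $H(0)-H(1)$, and $H$ is maximal at $0$ by Riesz's inequality. So it suffices to show that $H\in C^2[-1,1]$ with $|H''|\leq C\kappa(R)|B_r||B_R|\Gamma^2$. All distances occurring in $H$ are at most $3R$.

\noindent\textbf{Case 1.} $r\leq R/4$. The set $\Psi_\theta(B_r)$ has distance at least $3R/8$ from the complement of $\Psi_\theta(B_R)$. Hence replacing $W$ by $\widetilde W(x):=(1-\zeta(8|x|/R))W(x)$ changes $H$ only by a constant. Here $\zeta$ is the cutoff from Section~\ref{sec2}. By \textbf{(W4)}, $|D^2\widetilde W|\leq C\kappa(R)$ on $B_{3R}$. By \eqref{ellipsoid},
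\[
H(\theta)=\text{const}+\int_{B_r}\int_{B_R}\widetilde W\Big(x-y+\theta\Big(a(r)-a(R)+\sigma(r)\frac{x_2}r-\sigma(R)\frac{y_2}R\Big)e_1\Big)dydx,
\]
and we differentiate twice.

\noindent\textbf{Case 2.} $r>R/4$. By \eqref{ellipsoid}, $H$ depends only on the values of $a$ and $\sigma$ at $r$ and $R$. So we may assume that on $[0,r]$ the function $a$ is constant and $\sigma$ is linear, and that both are affine on $[r,R]$ and constant beyond $R$. This does not increase their Lipschitz constants, and now $\Lip(u)\leq C\Gamma/R$. A change of variables gives
\[
H(\theta)=\int_{B_r}\int_{B_R}W\big(x-y+\theta(u(x)-u(y))e_1\big)\big(1+\theta\partial_1u(x)\big)\big(1+\theta\partial_1u(y)\big)\,dydx.
\]
Put $s=|x-y|$. By \textbf{(W4)}, for $i=0,1,2$ the $i$-th derivative of the integrand in $\theta$ is bounded by $C\Lip(u)^i\big(w(s/2)+s|w'(s)|\big)$. Writing $w(s/2)=\int_{s/2}^{3R}|w'|$ and using the second condition in \textbf{(W4)}, we find
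\[
\int_0^{2R}\big(w(s/2)+s|w'(s)|\big)s^{n-1}\,ds\leq C\int_0^{3R}|w'(s)|s^n\,ds\leq C\kappa(R)R^{n+2}.
\]
This justifies differentiation under the integral and gives the required bound.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm1}(b)}}]
Write $\Phi:=\Phi_f(\delta)$, and let $\epsilon=\epsilon(n,\Lambda)\in(0,\frac18]$ be a small constant to be chosen. Define
\[
\widehat\Omega(R):=\int_0^1\kappa(\max\{r(s),R\})\,ds,\qquad \sigma_0(R):=\min\Big\{R,\frac{\Phi}{\delta R\,\widehat\Omega(R)}\Big\},
\]
so that $\widehat\Omega(r(t))=\Omega(t)$, and put
\[
m:=\int_0^1\frac{\sigma_0(r(t))}{r(t)}\,dt=\int_0^1\min\Big\{1,\frac{\Phi}{\delta r^2\Omega}\Big\}\,dt.
\]

\noindent\textbf{Case 1.} $m\geq\epsilon\delta$. In this case we shear the level sets. The function $\log\sigma_0$ is $(\Lambda+2)$-Lipschitz in $\log R$, and $\sigma_0(R)\leq R$. So $\sigma_0$ is $(\Lambda+2)$-Lipschitz, and we may take
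\[
a:=0,\qquad\sigma:=\frac{\epsilon\delta}{6(\Lambda+2)m}\,\sigma_0.
\]
Lemma~\ref{lem_asym} gives $\delta(\rho)\geq c\epsilon\delta$. The logarithmic Lipschitz bound also gives $\Gamma(r,R)\leq C(\sigma(r)+\sigma(R))$. By \eqref{layers} and Lemma~\ref{lem_upper},
\[
\D_W[\rho]\leq C\int_0^1\Omega(t)\,\sigma(r(t))^2\,dt\leq C\frac\Phi\delta\int_0^1\frac{\sigma(r(t))}{r(t)}\,dt\leq C\Phi.
\]

\noindent\textbf{Case 2.} $m<\epsilon\delta$. In this case we translate the level sets. The set $S_0:=\{t:\delta r^2\Omega\geq\Phi\}$ satisfies
\begin{equation}\label{S0}
|S_0|\geq1-\epsilon\delta,\qquad\int_{S_0}\frac{dt}{r^2\Omega}\leq\frac{\epsilon\delta^2}\Phi.
\end{equation}
Let $S:=S_0\cap(\delta/2,1)$ and $P_j:=P_j(S)$. Note that $P_j=0$ unless $t_j>\delta/2$; all sums below run over these finitely many $j\geq1$. Since $|S|\geq1-\delta$, we have $J(S)\geq\delta^2/\Phi$. Hence $X:=\sum_jP_j^2/\Omega_j\geq\delta^2/(2\Phi)$. The numbers $\beta_j:=\delta P_j/(X\Omega_j)$ therefore satisfy
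\begin{equation}\label{beta}
\sum_j\beta_jP_j=\delta,\qquad\sum_j\Omega_j\beta_j^2\leq2\Phi.
\end{equation}
Let $r_j:=r(t_j)$ and $\chi(s):=\min\{1,(2s-1)_+\}$. We take
\[
\sigma:=0,\qquad a(R):=\sum_j\beta_j\,\chi(R/r_j),
\]
and we will compare $a(r(t))$ with the step function $\beta(t):=\sum_j\beta_j1_{t>t_j}$.

\smallskip
\noindent\emph{The function $a$ is admissible.} For $t_j>\delta/2$ we have $|S_0\cap I_j|\geq t_j/4$. The Cauchy--Schwarz inequality and \eqref{S0} then give $t_j^2/16\leq\epsilon\delta^2r_j^2\Omega_j/\Phi$. With \eqref{beta} this yields $\beta_j/r_j\leq6\sqrt\epsilon\,\delta/t_j$. For small $\epsilon$ we conclude that
\[
\sum_j\beta_j/r_j\leq24\sqrt\epsilon\leq\tfrac1{12}.
\]
Thus $a$ is $\frac16$-Lipschitz, and $0\leq\beta(t)\leq r(t)$ for all $t$.

\smallskip
\noindent\emph{The deficit.} Let $L_j:=\{t:r(t)>r_j/2\}$, an interval with right endpoint $1$. We claim that $\int_{L_j}\kappa_t\,dt\leq CA(t_{j+1})$. This is clear if $t_{j+1}\notin L_j$. Otherwise $\kappa_t\sim\kappa(r_j)$ on the set $L_j\cap(0,t_j)$, which contains $I_j$, and the claim follows again. For $i\geq j$, \eqref{Omega_A} and the monotonicity of $A$ give $t_iA(t_{j+1})\leq C2^{-(i-j)/2}(\Omega_i\Omega_j)^{1/2}$. Hence
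\begin{equation}\label{Y}
Y:=\sum_{i\geq j}\beta_i\beta_j\,t_i\int_{L_j}\kappa_t\,dt\leq C\sum_j\Omega_j\beta_j^2\leq C\Phi.
\end{equation}
Let $r<R$. The quantity $\frac R{R-r}|\chi(R/r_j)-\chi(r/r_j)|$ vanishes unless $r<r_j<2R$. In that case it is at most $4$, as one sees by treating $R\geq2r$ and $R<2r$ separately. Therefore
\[
\Gamma(r(s),r(t))\leq4\sum_j\beta_j1_{s<t_j}1_{L_j}(t)\qquad\text{for }s<t.
\]
By \eqref{layers} and Lemma~\ref{lem_upper}, $\D_W[\rho]\leq CY\leq C\Phi$.

\smallskip
\noindent\emph{The asymmetry.} The error $e(t):=|a(r(t))-\beta(t)|$ is at most $\sum_j\beta_j1_{t\leq t_j}1_{L_j}(t)$. Since $A\leq\int_{L_j}\kappa_t\,dt$ on $L_j$, we have $\int_{L_j\cap(0,t_i)}\Omega\,dt\leq2t_i\int_{L_j}\kappa_t\,dt$. Thus $\int_0^1\Omega e^2\,dt\leq4Y$. By \eqref{S0} and \eqref{Y}, if $\epsilon$ is small enough,
\begin{equation}\label{error}
\int_0^1\min\Big\{1,\frac er\Big\}\,dt\leq\epsilon\delta+\Big(\frac{\epsilon\delta^2}\Phi\cdot4Y\Big)^{1/2}\leq\frac\delta4.
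\end{equation}
The constant in \eqref{Y} does not depend on $\epsilon$, so we can now fix $\epsilon$. In view of \eqref{error} and Lemma~\ref{lem_asym}, it remains to show that
\[
\int_0^1\min\Big\{1,\frac{|\beta(t)-b|}{r(t)}\Big\}\,dt\geq\frac\delta2\qquad\text{for all }b\in\R.
\]
Since $\beta\geq0$, we may assume $b\geq0$. If $b\geq r(\delta/2)$, then the integrand equals $1$ on $(0,\delta/2)$, where $\beta=0$. If $b<r(\delta/2)$, then $|\beta-b|\leq r$ on $S$, so the integral is at least
\[
\int_S\frac{|\beta-b|}r\,dt=\int_\R\int_S\big|1_{\beta(t)>y}-1_{b>y}\big|\frac{dt}{r(t)}\,dy\geq\sum_j\beta_jP_j=\delta.
\]
Here we used that $\{\beta>y\}=(t_j,1)$ for $y$ in an interval of length $\beta_j$, and that for such $y$ the inner integral is at least $P_j$.
\end{proof}

\begin{remark}\label{rmk_best}
The lower bound in \eqref{best} is \eqref{goal} with $S=(0,1)$. For the upper bound, part (b) shows that the infimum in \eqref{best} is at most $C/\inf\{J(S):|S|\geq1-2^{-i}\}$ for each $i\geq1$. If $|S_i|\geq1-2^{-i}$, then $1_{S_i}\to1$ almost everywhere, and Fatou's lemma gives $\liminf_iJ(S_i)\geq J((0,1))$. This proves \eqref{best}.

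For $W_k$ with $k<0$ we have $\Omega\leq Cr^{k-2}$, so $J((0,1))\geq c\int_0^1r^{|k|}dt$. By the layer-cake formula,
\begin{equation}\label{moment}
\int|x|^{|k|}f\,dx=\frac n{n+|k|}\int_0^1r(t)^{|k|}\,dt.
\end{equation}
So quadratic stability fails in the class of $f$ whenever this moment is infinite.
\end{remark}

\section{Stability for bounded densities and power-law potentials}\label{sec5}

Throughout this section we normalize $\|\rho\|_1=1$, and put $f=\rho^*$ and $P_j:=P_j((0,1))$. If $\rho$ is bounded, the layer-cake formula gives $\int_0^1r^{-n}\,dt=\omega_n\|\rho\|_\infty=\ell^{-n}$. By the monotonicity of $r$ and H\"older's inequality,
\begin{equation}\label{r_bounds}
r(t)\geq\ell\,t^{1/n},\qquad\int_0^t\frac{ds}{r(s)}\leq\ell^{-1}t^{1-1/n}.
\end{equation}
We split $J$ at a mass $m$ and estimate the two parts separately.

\begin{lemma}\label{lem_top}
If $n\geq2$, $\rho$ is bounded and $0<m\leq1$, then
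\[
\int_0^m\frac{dt}{r^2}+\sum_{t_j\leq m}\frac{P_j^2}{t_j}\leq C\ell^{-2}m^{1-2/n}.
\]
\end{lemma}

\begin{proof}
The bound for the integral is H\"older's inequality. The average $g(t):=\frac1t\int_0^tds/r$ is nonincreasing, so $P_j^2/t_j\leq t_jg(t_j)^2\leq2\int_{I_j}g^2$. Hardy's inequality $\int_0^mg^2\leq4\int_0^mr^{-2}$ then bounds the sum.
\end{proof}

\begin{lemma}\label{lem_bottom}
Let $W=W_k$ with $k<2$, let $\ell=1$, and let $R$ satisfy \eqref{def_R}. Put $q:=1$ if $k\leq0$, and $q:=\frac kn+(1-k)_+$ if $k>0$. Then for $0<m<1$,
\[
\int_m^1\frac{dt}{r^2\Omega}+\sum_{t_j>m}\frac{P_j^2}{\Omega_j}\leq CR^{k_-}m^{-q}.
\]
For $k=0$ this holds for every profile, bounded or not.
\end{lemma}

\begin{proof}
Since $\Omega\geq ctr^{k-2}$, the integral is at most $C\int_m^1r^{-k}\,dt/t$. For $k\leq0$ this is at most $CR^{k_-}/m$ by \eqref{moment}. For $k>0$ it is at most $Cm^{-k/n}\leq Cm^{-q}$ by \eqref{r_bounds}.

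For the sum, put $U:=\int_0^{t_j}dt/r$, $V:=\int_{t_j}^1dt/r$ and $Z:=\int_{t_j}^1r^{k-2}dt$. Then $P_j=\min\{U,V\}$, and $\Omega_j\geq ct_jZ$ by \eqref{Omega_A}. We have
\[
P_j^2\leq\begin{cases}
V^2\leq Z\int_0^1r^{-k}dt\leq CR^{k_-}Z,&k\leq0,\\[2pt]
U^kV^{2-k}\leq t_j^{k-k/n}Z,&0<k\leq1,\\[2pt]
UV\leq t_j^{1-1/n}r(t_j)^{1-k}Z\leq t_j^{1-k/n}Z,&1<k<2.
\end{cases}
\]
The first line uses the Cauchy--Schwarz inequality, the second H\"older's inequality and \eqref{r_bounds}, and the third the monotonicity of $r$ and \eqref{r_bounds}. In each case $P_j^2/\Omega_j\leq CR^{k_-}t_j^{-q}$, and we sum the geometric series.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm2}}}]
For $s\geq\frac12$ and every $t$ we have $\ell/2\leq\max\{r(s),r(t)\}\leq R_*$. Hence $\Omega\geq\kappa_*/2$ and $\Omega_j\geq\kappa_*t_j/4$. If $n\geq2$, Lemma~\ref{lem_top} with $m=1$ gives $\kappa_*J((0,1))\leq C\ell^{-2}$.

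If $n=1$, take $S=(\delta(\rho)/16,1)$. By \eqref{r_bounds}, $r(t)\geq\ell t$ and $P_j(S)\leq1/\ell$, while $P_j(S)=0$ for $t_j\leq\delta(\rho)/16$. Hence $\kappa_*J(S)\leq C\ell^{-2}/\delta(\rho)$. In both cases we conclude by \eqref{goal}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm3}}}]
After a dilation we may assume $\ell=1$. For $k\geq2$, \eqref{eq_thm3} is Theorem~\ref{thm2} with $R_*=\infty$.

Let $k<2$. Then $r(\frac14)\leq CR$. For $k<0$ this follows from \eqref{moment}. For $k\geq0$, the inequality $r(\frac14)>3R$ would give $\int_{B_R}f=\int_0^1\min\{1,(R/r)^n\}\,dt<\frac12$. Consequently $\Omega\geq cR^{k-2}$ on $(0,\frac14)$, and $R\geq c$ by \eqref{r_bounds}. Lemmas~\ref{lem_top} and~\ref{lem_bottom} now give
\[
J((0,1))\leq C\big(R^{2-k}m^{1-2/n}+R^{k_-}m^{-q}\big)\qquad\text{for }0<m\leq\tfrac14.
\]
We choose $m\leq\frac14$ with $m\sim R^{-\lambda}$, where $\lambda:=\frac n{n-1}$ if $k\leq1$ and $\lambda:=\frac{n(2-k)}{n+k-2}$ if $1<k<2$. Then
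\begin{equation}\label{balance}
R^{2-k}m^{1-2/n}\sim R^{k_-}m^{-q}\sim R^\gamma,
\end{equation}
and \eqref{eq_thm3} follows from \eqref{goal}.

We turn to the converse. If $k\geq2$ or $1\leq R\leq2$, apply Theorem~\ref{thm1}(b) to $f=\omega_n^{-1}1_{B_1}$ with $\delta=\frac12$. Otherwise we use a spike on a plateau, a type of density that also appears in the examples of \cite{YY}. Choose $m=t_j\sim R^{-\lambda}$ with $j\geq2$, and let
\[
f:=\frac m{|B_{r_0}|}1_{B_{r_0}}+\frac{1-m}{|B_R|}1_{B_R},\qquad\text{where }\ mr_0^{-n}+(1-m)R^{-n}=1.
\]
Then $\ell=1$ and $r_0\sim m^{1/n}$. On $(0,m)$ we have $r=r_0$ and $\Omega\sim mr_0^{k-2}+R^{k-2}$. On $(m,1)$ we have $r=R$ and $\Omega\sim R^{k-2}$. Let $|S|\geq1-m/2$. Keeping in $J(S)$ only the term of index $j-1$ and the integral over $S\cap(0,m)$, we get
\[
J(S)\geq c\,\frac{\min\{m^{1-1/n},R^{-1}\}^2}{mR^{k-2}}+\frac c{m^{k/n}+m^{2/n-1}R^{k-2}}\geq cR^\gamma.
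\]
In the last step we use the first term if $k\leq1$, and the second if $k>1$. Theorem~\ref{thm1}(b) with $\delta=m/2$ now provides $\rho$ with $\rho^*=f$ and
\begin{equation}\label{example}
\delta(\rho)\geq cm,\qquad\D_{W_k}[\rho]\leq Cm^2R^{-\gamma}.
\end{equation}
This is the reverse inequality.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm4}}}]
If $k>0$ we normalize $\ell=1$. Take $m=\delta(\rho)/16$ and $S=(m,1)$. Then $P_j(S)=0$ for $t_j\leq m$, so Lemma~\ref{lem_bottom} gives $J(S)\leq C\delta(\rho)^{-q}$. Since $p=2+q$, the estimate follows from \eqref{goal}.

For $n\geq2$, by \eqref{balance} the densities in \eqref{example} satisfy $\delta(\rho)\geq cm$ and $\D_{W_k}[\rho]\leq Cm^p$. They have $\|\rho\|_1=\ell=1$, and $m\to0$ as $R\to\infty$. So no smaller exponent is possible.
\end{proof}

\begin{remark}\label{rmk_W2}
Suppose that $w$ is smooth and strictly decreasing, but that $w'$ vanishes to infinite order at $1$. Then
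\[
\nabla(W*1_{B_1})(x)=-\int_{\partial B_1}\big(W(x-y)-w(1)\big)\,y\,dS(y)
\]
vanishes to infinite order at $x=0$. Let $\rho=1_{B_1}+1_{B(\epsilon e_1,\epsilon)}$ with $\epsilon$ small. Then $\delta(\rho)\geq c\epsilon^n$, while
\[
\D_W[\rho]=2\int\big(1_{B_\epsilon}-1_{B(\epsilon e_1,\epsilon)}\big)(W*1_{B_1})\,dx=O(\epsilon^N)\qquad\text{for every }N.
\]
The mass, height and support radius of these densities all stay of order one. So without \textbf{(W2)}, bounds on these quantities do not give an estimate by any power of $\delta(\rho)$.
\end{remark}

\end{document}
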